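# Gaussian anomalous dynamics in a single file of run-and-tumble particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an active system with excluded volume, a tagged particle moves among clusters that keep forming and breaking up. It is not clear that its displacement ever becomes Gaussian. We study this question for run-and-tumble hard rods on a line that push each other on contact. We prove that the mean squared displacement is of order $t^{1/2}$ at every density, persistence time and temperature, including zero temperature. We then prove that the tagged rod follows, to leading order and in all moments, a monomer of a run-and-tumble Rouse chain driven by the same noise. The spring constant of this chain is the slope of the non-equilibrium pressure. This gives the exact amplitude of the subdiffusion and shows that the kurtosis tends to 3. The comparison holds wherever the pressure is differentiable, which excludes at most countably many densities. The proof needs no knowledge of the steady state.

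## 1. Introduction

Particles that cannot overtake each other move anomalously slowly. Harris [1] showed that a tagged Brownian particle in such a single file has an asymptotically Gaussian displacement whose variance grows as $t^{1/2}$. Arratia [2] proved the same for the exclusion process. For general interactions, Kollmann [3] expressed the amplitude through the compressibility. Lizana *et al* [4] argued that the file behaves as a harmonic chain whose spring constant follows from the equation of state. These works rely either on a mapping to freely crossing trajectories or on thermal equilibrium.

Neither is available for active particles that keep their own direction of propulsion in a collision. Put, Berx and Vanderzande [5] studied a tagged run-and-tumble particle in two models. For a Rouse chain they calculated the mean squared displacement exactly, and their simulations showed Gaussian behaviour beyond the persistence time. For a two-dimensional exclusion model they found non-Gaussian behaviour at all simulated times, which they attributed to the changing clusters around the particle.

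Harmonic active chains have since been analysed in detail [6–8]. For excluded volume interactions the evidence is numerical and heuristic. Dolai *et al* [9] observed motile clusters and $t^{1/2}$ subdiffusion in active single files with a steep repulsion. Banerjee, Jack and Cates [10], with a different collision rule, found Gaussian histograms. Closest to our result, Akintunde *et al* [11] found that Kollmann's formula describes simulations of active Brownian particles if the active compressibility is inserted, and they asked how general this is. We know of no proof of the exponent, the amplitude or the Gaussian law for active particles with contact forces.

Here we prove all three for run-and-tumble hard rods. The Rouse chain of [5] turns out to be the exact late-time description of this strongly interacting system, as the picture of [4] suggests.

Bounding fluctuations by the response to the noise, and then homogenising the linearised equation, is a strategy that goes back to Naddaf and Spencer [12] and Gloria and Otto [13]; see also [14]. Those works assume uniform ellipticity, which fails here because two rods are coupled either rigidly or not at all. We replace it by a convexity property of the contact forces.

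Section 2 defines the model and states the results. Section 3 derives them, and section 4 contains the conclusions. The technical lemmas are proved in the appendices.

## 2. Single file of run-and-tumble rods

We set the friction coefficient and $k_B$ equal to one. Without interactions, rod $n$ would be displaced by

$$\xi_n(t)=v\int_0^t e_n(s)\,ds+\sqrt{2T}\,B_n(t). \tag{1}$$

The $B_n$ are Brownian motions. The direction $e_n$ is redrawn from a symmetric law $\mu$ on $[-1,1]$ at the points of a Poisson process of rate $\lambda>0$ on $\mathbb R$. All these processes are independent. The choice $e_n=\pm1$ is the usual one-dimensional model, and uniform $\mu$ gives one component of the propulsion used in [5]. With $\mu_2$ the second moment of $\mu$, the free diffusion constant is $D=T+v^2\mu_2/\lambda$. We assume only that $D>0$.

We place $N\ge12$ rods on a ring, with labels $-N/2<n\le N/2$ continued periodically. Initially all gaps equal $\ell>0$. Let $y_n$ be the displacement of rod $n$, and let $\Lambda_n$ be the time integral of the contact force between rods $n$ and $n+1$. We call $\Lambda_n$ the impulse. The dynamics is

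$$y_n=\xi_n+\Lambda_{n-1}-\Lambda_n,\qquad r_n:=\ell+y_{n+1}-y_n\ge0,\qquad \int r_n\,d\Lambda_n=0, \tag{2}$$

with $\Lambda_n$ continuous and non-decreasing, and $\Lambda_n(0)=0$. This is normal reflection in a convex polyhedron, so it has a unique solution for every continuous $\xi$ [15]. It is the hard-core version of the model in [9].

We write $\langle\cdot\rangle$ for the noise average and $\|X\|_q=\langle|X|^q\rangle^{1/q}$, with $q\ge2$. At fixed $t$, both $y_0(t)$ and $\Lambda_0(t)$ converge in these norms as $N\to\infty$ (Lemma 2). This defines the infinite file, and $N=\infty$ is included in the theorems.

**Proposition 1.** *The pressure*

$$p(\ell)=\lim_{t\to\infty}\lim_{N\to\infty}\langle\Lambda_0(t)\rangle/t \tag{3}$$

*exists, is convex in $\ell$, and satisfies $0<p(\ell)\le D/\ell$.*

The one-sided slopes $K_\pm=-p'(\ell\pm)$ therefore satisfy $0<K_+\le K_-<\infty$. They coincide for all but at most countably many $\ell$.

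### 2.1. Subdiffusive motion of a tagged rod

**Theorem 1.** *For every $\ell>0$ there are constants $c,C_q>0$ such that, for large $t$ and all $N\ge t$,*

$$\langle y_0(t)^2\rangle\ge c\,t^{1/2},\qquad \|y_0(t)\|_q\le C_q\,t^{1/4}. \tag{4}$$

To find the amplitude we compare the rods with the Rouse chain

$$dz_n=K(z_{n+1}-2z_n+z_{n-1})\,dt+d\xi_n,\qquad z_n(0)=0, \tag{5}$$

on the same ring and with the same realisation of the noise.

**Theorem 2.** *Suppose that $p$ is differentiable at $\ell$, and put $K=-p'(\ell)$. Then for every $q$,*

$$\lim_{t\to\infty}\ \sup_{N\ge t}\ t^{-1/4}\,\|y_0(t)-z_0(t)\|_q=0. \tag{6}$$

No parameter is assumed small. The clusters may be large, and the temperature may be zero.

### 2.2. Kurtosis and Gaussianity

The Rouse chain is linear, and its late-time statistics follow from the usual central limit theorem (Appendix E). Theorem 2 transfers them to the rods.

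**Corollary.** *Let $N=\infty$ and let $\ell$ be as in Theorem 2. As $t\to\infty$, the finite-dimensional distributions and all moments of $u\mapsto t^{-1/4}y_0(ut)$ converge to those of the centred Gaussian process with covariance*

$$\frac{D}{\sqrt{\pi K}}\left(\sqrt{u+u'}-\sqrt{|u-u'|}\right). \tag{7}$$

*In particular,*

$$\langle y_0(t)^2\rangle\sim D\sqrt{\frac{2t}{\pi K}},\qquad \frac{\langle y_0(t)^4\rangle}{\langle y_0(t)^2\rangle^2}\to3. \tag{8}$$

Increments of the limit process, taken after a long waiting time, form a fractional Brownian motion of index $1/4$ with variance $2D\sqrt{u/\pi K}$. For rods of length $\sigma$ the density is $\rho=1/(\ell+\sigma)$, and the reduced compressibility is $\mathcal X=D/(\partial p/\partial\rho)$. The variance then reads $(2/\rho)\sqrt{D\mathcal Xu/\pi}$. This is the relation found numerically in [11] for active Brownian particles.

As a check, apply Itô's formula to (2):

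$$\langle y_0(t)^2\rangle=2Tt+2v\int_0^t\langle y_0e_0\rangle\,ds-2\ell\langle\Lambda_0(t)\rangle .$$

By Theorem 1 the left side is $o(t)$. For $v=0$ this gives $p=T/\ell$, and (8) becomes $\ell\sqrt{2Tt/\pi}$. This is the known result for Brownian rods started from a lattice [16].

## 3. Reduction to the Rouse model

Below, $c$ and $C$ denote positive constants. They may depend on $q$ and on the parameters of the model, locally uniformly in $\ell$. They never depend on $t$, on $N$, or on the stiffness $M$ introduced next. We write $\nabla h_n=h_{n+1}-h_n$ and $\Delta h_n=h_{n+1}-2h_n+h_{n-1}$.

### 3.1. Soft rods and their response

We approximate (2) by

$$\dot\Lambda_n=f(r_n),\qquad r_n=\ell+\nabla\xi_n-\Delta\Lambda_n,\qquad f(r)=M\left(\sqrt{1+r_-^2}-1\right), \tag{9}$$

where $r_-=\max(-r,0)$. The force $f$ is convex, non-increasing, Lipschitz and $C^1$. As $M\to\infty$, the solution increases to that of (2), uniformly on bounded time intervals (Appendix A). Moment bounds that are uniform in $M$ therefore hold for hard rods as well.

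Fix the noise and put $a_n(s)=-f'(r_n(s))\ge0$. We introduce a random walk $Y$ on $\mathbb Z$ that starts from site $n$ at time $u$ and runs backwards in time. At lag $\tau$ it jumps to each neighbour with rate $a_{Y_\tau}(u-\tau)$. We write $\mathsf P$ and $\mathsf E$ for its law and expectation. Its clock and mean clock are

$$A_\tau=\int_0^\tau a_{Y_{\tau'}}(u-\tau')\,d\tau',\qquad J_n(s,u)=\mathsf EA_{u-s}.$$

The walk is a martingale with predictable quadratic variation $2A$. Hence, using Doob's inequality,

$$\mathsf E(Y_{u-s}-n)^2=2J_n(s,u),\qquad \mathsf E\max_{\tau\le u-s}(Y_\tau-n)^2\le8J_n(s,u). \tag{10}$$

If $\dot h\ge a(\Delta h+b)$, Dynkin's formula gives

$$h_n(u)\ge\mathsf E\Big[h_{Y_{u-s}}(s)+\int_0^{u-s}b_{Y_\tau}\,dA_\tau\Big], \tag{11}$$

with equality when $h$ solves the equation.

We say that a functional has *response* $G(m,s)$ if a small change of the noise changes it, to first order, by $\sum_m\int G(m,s)\,d\delta\xi_m(s)$. The linearisation of (9) is $\delta\dot\Lambda=a(\Delta\delta\Lambda-\nabla\delta\xi)$. For a unit step in $\xi_m$ at time $s$ we have $\nabla\delta\xi_n=\Delta 1_{n\ge m}$. So (11) shows that $\Lambda_n(t)$ has response

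$$\gamma_n(m,s)=\sum_{j\in\mathbb Z}\big[1_{n\ge m+jN}-\mathsf P(Y_{t-s}\ge m+jN)\big], \tag{12}$$

where the walk starts from $(n,t)$.

We will work with the block averages

$$F_+=\frac1L\sum_{n=1}^Ly_n(t)=\frac1L\sum_{n=1}^L\xi_n(t)+\frac{\Lambda_0(t)-\Lambda_L(t)}L,\qquad F_-=\frac1L\sum_{n=-L}^{-1}y_n(t).$$

Both have mean zero, and they have the same law. Start walks $Y$ and $Y'$ from $(0,t)$ and $(L,t)$. Let them move independently until they meet and together afterwards. Then $Z=Y'-Y$ is a non-negative martingale with mean $L$. By (12), the response of $F_+$ is $\sum_jg(m+jN,t-s)$, where

$$g(m,\tau)=\frac1L\mathsf P(Y_\tau<m\le Y'_\tau),\qquad \sum_{m\in\mathbb Z}g(m,\tau)=1,\qquad \sum_jg(m+jN,\tau)\le\frac{\mathsf P(Z_\tau>0)}L+\frac1N. \tag{13}$$

The case $L=1$ shows that the response of a single displacement lies in $[0,1]$.

We now use the convexity of $f$. Take two systems driven by the same noise after time $s$. Let their gaps at time $s$ be $\ell+\nabla y$ and $\ell'+\nabla y'$, and put $H=\max_n|y_n-y'_n|$. Let $I$ and $I'$ be the impulses that they accumulate after time $s$. Since $f(r')-f(r)\ge-a(r'-r)$,

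$$\frac{d}{du}(I'-I)\ge a\big[\Delta(I'-I)+\ell-\ell'+\Delta\Phi\big],\qquad \Phi_n-\Phi_{n-1}=y_n-y'_n .$$

In (11), the last term contributes $\mathsf E\Phi_{Y_{u-s}}-\Phi_n$. By (10) its absolute value is at most $H\sqrt{2J}$. Thus

$$I'_n(u)-I_n(u)\ge(\ell-\ell')J-H\sqrt{2J}, \tag{14}$$

where $J=J_n(s,u)$ belongs to the unprimed system.

For $s=0$ and $H=0$, inequality (14) provides a supporting line at every $\ell$. So $\Lambda_n(u)$ is convex and non-increasing in $\ell$. Showing the initial gap as a superscript, we also obtain $J_n^\ell(0,u)\le2\Lambda_n^{\ell/2}(u)/\ell$.

Next, let $\Lambda^{\ell',s}$ be the impulse of a system restarted at time $s$ with all gaps equal to $\ell'$. Then $\Lambda^{\ell',s}(u)$ has the law of $\Lambda^{\ell'}(u-s)$. Put $H=\max_n|y_n(s)|$. Applying (14) in both directions, with $\delta J-H\sqrt{2J}\ge-H^2/2\delta$, gives

$$\Lambda_n^{\ell+\delta,s}(u)-\frac{H^2}{2\delta}\le\Lambda_n(u)-\Lambda_n(s)\le\Lambda_n^{\ell-\delta,s}(u)+\frac{H^2}{2\delta}\qquad(0<\delta<\ell). \tag{15}$$

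Convexity in $\ell$ and (15) pass to the hard-rod limit.

### 3.2. Fluctuations of the impulse and the pressure

The following inequality turns bounds on a response into bounds on moments. It is proved in Appendix B.

**Lemma 1.** *Let $F$ be a $C^1$ functional of the noise of finitely many rods on $[0,t]$, with a bounded response $G$ that is continuous in $s$ and in the noise. Divide $[0,t]$ into windows $\mathcal I$ of length $|\mathcal I|\ge1$. Let $\theta_{m,\mathcal I}$ be the age of the current run of rod $m$ at the start of $\mathcal I$. Then*

$$\|F-\langle F\rangle\|_q\le C\|\Gamma^{1/2}\|_q,\qquad \Gamma=\sum_{\mathcal I}\sum_m\big(|\mathcal I|+\theta_{m,\mathcal I}\big)\sup_{s\in\mathcal I}G(m,s)^2. \tag{16}$$

The ages are exponentially distributed. If they are independent of $G$, Minkowski's inequality allows us to drop them at the cost of a constant. This applies when $G$ is deterministic, and also when $[0,t]$ is the only window.

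In Appendix C we deduce the following bounds.

**Lemma 2.** *For $N\ge t\ge1$,*

$$\langle\Lambda_0(t)\rangle\le Dt/\ell,\qquad \|\Lambda_0(t)\|_q+\|J_0(0,t)\|_q\le Ct,\qquad \|\Lambda_0(t)-\langle\Lambda_0(t)\rangle\|_q\le Ct^{3/4}. \tag{17}$$

*Replacing $N$ by any larger value changes $\Lambda_0(t)$ and $y_0(t)$ by at most $Ct^2/N^2$ in the norm $\|\cdot\|_q$.*

Hard rods keep their order, so

$$F_--\ell L\le y_0(t)\le F_++\ell L. \tag{18}$$

We say that *exponent $\beta$ holds* if hard rods satisfy $\|y_0(t)\|_q\le C_qt^\beta$ for all $q$ and all $N\ge t\ge1$. Lemmas 1 and 2 give $\|F_\pm\|_q\le C(\sqrt{t/L}+t^{3/4}/L)$. Taking $L=\lfloor t^{3/8}\rfloor$ in (18) shows that exponent $3/8$ holds.

*Proof of Proposition 1.* Put $\bar\Lambda(t)=\lim_{N}\langle\Lambda_0(t)\rangle$. This is convex in $\ell$ and lies in $[0,Dt/\ell]$. It is therefore locally Lipschitz in $\ell$ with constant $Ct$.

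Take positive integers $s,\tau$ with $t=s+\tau$ large, and let $N=t$. Exponent $3/8$ gives

$$\big\langle\max_ny_n(s)^2\big\rangle\le(N\langle|y_0(s)|^q\rangle)^{2/q}\le Ct^{7/9}$$

for $q=72$. Averaging (15) with $\delta=t^{-1/9}$ and using Lemma 2, we find

$$\bar\Lambda(s+\tau)\le\bar\Lambda(s)+\bar\Lambda(\tau)+C(s+\tau)^{8/9}.$$

The de Bruijn–Erdős theorem [17] states that subadditivity up to an increasing error $\varphi(s+\tau)$ with $\sum_t\varphi(t)/t^2<\infty$ implies convergence of $\bar\Lambda(t)/t$. Monotonicity extends this to real $t$. The limit is convex and at most $D/\ell$.

For positivity, let $X$ be the increment of $\nabla\xi_0$ over $[s,s+\tau]$. The constraint $r_0(s+\tau)\ge0$ and the monotonicity of the impulses imply

$$2[\Lambda_0(s+\tau)-\Lambda_0(s)]\ge X_--r_0(s).$$

We have $\langle r_0(s)\rangle=\ell$, while $\langle X_-\rangle\to\infty$ as $\tau\to\infty$. Choose $\tau$ with $\langle X_-\rangle\ge\ell+2$. Then $p\ge1/\tau$. ∎

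### 3.3. Spreading of a perturbation

In this subsection we assume that exponent $\beta$ holds, with $0.3\le\beta\le3/8$. We set

$$N=\lceil t\rceil,\qquad \tau_0=t^{2\beta+0.01},\qquad \tau_1=t^{2\beta+0.02}.$$

We call a probability *overwhelming* if it is $1-O(t^{-j})$ for every $j$. The next lemma says that the clock of the walk runs at a rate set by the slope of the pressure, wherever the walk starts.

**Lemma 3.** *There are $\eta(t)\to0$ and an event $\mathcal G_t$ of overwhelming probability on which the following hold. No run that meets $[0,t]$ lasts longer than $\sqrt t$. For all sufficiently large $M$, depending on the noise, all $n$, and all $0\le s\le u\le t$,*

$$(K_+-\eta)(u-s)-\tau_0\le J_n(s,u)\le(K_-+\eta)(u-s)+\tau_0. \tag{19}$$

*Proof.* The claim about runs follows from a union bound. Fix a small $\delta$, and let $\ell'\in\{\ell-\delta,\ell+\delta^2,\ell+\delta\}$.

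By (17), Markov's inequality with large $q$ and a union bound, the following is true with overwhelming probability. For all $n$, all integer $s$ and all integer lags $\tau$ up to $N$, the hard-rod impulse $\Lambda_n^{\ell',s}(s+\tau)$ is within $\tau^{3/4}t^{1/10}$ of its mean. By Proposition 1, Lemma 2 and monotonicity in $u$, it follows that

$$|\Lambda_n^{\ell',s}(u)-p(\ell')(u-s)|\le\delta^3(u-s)+\sqrt t\qquad(s\le u\le t).$$

In the same way, $H=\max_n|y_n(s)|\le t^{\beta+0.001}$ for all integer $s\le t$. For large $M$, soft rods obey both bounds up to an additive 1.

Apply (14) with $\ell'=\ell\mp\delta$, and use $H\sqrt{2J}\le\delta^2J+H^2/2\delta^2$. Bound the actual impulse from below by (15), with $\delta^2$ in place of $\delta$. This gives

$$\frac{\Lambda_n^{\ell+\delta^2,s}(u)-\Lambda_n^{\ell+\delta,s}(u)-H^2/\delta^2}{\delta+\delta^2}\le J_n(s,u)\le\frac{\Lambda_n^{\ell-\delta,s}(u)-\Lambda_n^{\ell+\delta^2,s}(u)+H^2/\delta^2}{\delta-\delta^2}.$$

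After inserting the bounds above, the coefficients of $u-s$ tend to $K_+$ and $K_-$ as $\delta\to0$. At fixed $\delta$ the other terms are $o(\tau_0)$. Since $J$ is monotone in $s$, non-integer $s$ are covered too. A diagonal argument lets $\delta$ tend slowly to zero with $t$. ∎

The remaining estimates use nothing about the rates except (19). They are proved in Appendix D.

**Lemma 4.** *Suppose that bounded non-negative rates satisfy (19), that $1\le L\le\sqrt{\tau_1}$, and that $t$ is large. Then*

$$\mathsf P(Z_\tau>0)\le CL/\sqrt\tau\qquad(\tau_1\le\tau\le t), \tag{20}$$

$$\sum_m\ \sup_{\tau\le\tau'\le\tau+h}|g(m,\tau')-g(m,\tau)|\le C\,\mathsf P(Z_\tau>0)\,\frac{\sqrt{h+\tau_0}}L\qquad(0\le\tau\le\tau+h\le t). \tag{21}$$

*If $K_+=K_-=K$ and $\tau/t\in(0,1]$ is fixed, then uniformly over such rates*

$$\sum_m\left|g(m,\tau)-\frac{e^{-m^2/4K\tau}}{\sqrt{4\pi K\tau}}\right|\to0\qquad(t\to\infty). \tag{22}$$

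### 3.4. Displacement of the tagged rod

*Upper bound in Theorem 1.* Apply Lemma 1 to $F_+$. Choose $\tau_*=2^{-j}t$ in $[\tau_1,2\tau_1)$. As windows of lags take $[0,\tau_*]$ and the dyadic intervals $[\tau,2\tau]$ from $\tau_*$ to $t$. On $\mathcal G_t$, every age is smaller than every window length.

In each window we use

$$\sum_m\sup G^2\le\big(\max_m\sup|G|\big)\sum_m\sup|G|.$$

Periodising $g$ does not increase the last sum. By (13), (20) and (21), the two factors obey the following bounds on $\mathcal G_t$, for large $M$.

- In the first window they are at most $2/L$ and $C\sqrt{\tau_1}/L$. This window contributes at most $C\tau_1^{3/2}/L^2$ to $\Gamma$.
- In $[\tau,2\tau]$ they are at most $C/\sqrt\tau$ and $C$. This window contributes at most $C\sqrt\tau$.

For every $M$ and every noise we have $|G|\le1$. So $\Gamma$ is dominated by a variable that is independent of $M$ and has moments polynomial in $t$. The complement of $\mathcal G_t$ is therefore negligible, and we may let $M\to\infty$ by Fatou's lemma and its reverse form. With (18) we obtain

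$$\|y_0(t)\|_q\le C\big(L+t^{1/4}+\tau_1^{3/4}/L\big). \tag{23}$$

Lemma 2 extends this to all $N\ge t$.

First take $\beta=3/8$ and $L=\lfloor t^{0.3}\rfloor$. The last term of (23) is of order $t^{0.2775}$, so exponent $0.3$ holds. Now take $\beta=0.3$ and $L=\lfloor t^{0.24}\rfloor$. The last term is of order $t^{0.225}$, so exponent $1/4$ holds.

*Lower bound in Theorem 1.* Let $R=\lceil b\sqrt t\rceil$, where $b$ is a large constant. All quantities are evaluated at time $t$. By translation invariance and (2),

$$\Big\langle y_0\sum_{|m|\le R}\xi_m\Big\rangle=\Big\langle\xi_0\sum_{|n|\le R}y_n\Big\rangle=\langle\xi_0^2\rangle+\langle\xi_0(\Lambda_{-R-1}-\Lambda_R)\rangle. \tag{24}$$

Let $W$ be the largest displacement of the walk started from $(R,t)$. For large $t$, equations (10) and (12) give

$$|\gamma_R(0,s)|\le\mathsf E\big[1_{W\ge R}(1+2W/N)\big]\le24J_R(0,t)/R^2 .$$

Apply Lemma 1 to the noise of rod 0, with the other noises frozen, and use (17). This gives

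$$|\langle\xi_0\Lambda_R\rangle|\le\|\xi_0\|_2\,C\sqrt t\;t/R^2\le Ct/b^2 .$$

The same bound holds for $\Lambda_{-R-1}$. Since $\langle\xi_0^2\rangle\sim2Dt$, expression (24) exceeds $Dt$ when $b$ is large. The Cauchy–Schwarz inequality then gives $(Dt)^2\le\langle y_0^2\rangle(2R+1)\,2Dt$, which is the lower bound. ∎

*Proof of Theorem 2.* By Lemma 2 and Appendix E it suffices to take $N=\lceil t\rceil$. Keep $\beta=0.3$ and $L=\lfloor t^{0.24}\rfloor$.

Let $\bar F_\pm$ be the block averages of $z$. The response of $\bar F_+$ is given by (13) with constant rates $a\equiv K$. We denote the corresponding kernel by $\bar g$. Constant rates satisfy (19), so Lemma 4 applies to both $g$ and $\bar g$.

Fix $\varepsilon=2^{-j}$ and apply Lemma 1 to $F_+-\bar F_+$. For lags below $\varepsilon t$ use the same windows as before. On $\mathcal G_t$ they contribute at most $C\sqrt{\varepsilon t}+o(\sqrt t)$ to $\Gamma$.

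Divide the lags in $[\varepsilon t,t]$ into windows of length $\varepsilon^3t$. Here both responses are at most $C/\sqrt{\varepsilon t}$, by (13) and (20). Use (22) at the smallest lag of each window and (21) inside it. This gives

$$\sum_m\sup|g-\bar g|\le C\varepsilon+o(1).$$

These windows together also contribute at most $C\sqrt{\varepsilon t}+o(\sqrt t)$. We treat the complement of $\mathcal G_t$ and the limit $M\to\infty$ as before, and obtain

$$\limsup_{t\to\infty}t^{-1/4}\|F_\pm-\bar F_\pm\|_q\le C\varepsilon^{1/4}.$$

Since $\varepsilon$ is arbitrary, this limit is zero. Appendix E gives $\|\bar F_\pm-z_0\|_q\le CL$. As $L=o(t^{1/4})$, inequality (18) now yields (6). ∎

## 4. Conclusions

We have shown that a tagged run-and-tumble hard rod subdiffuses with exponent $1/2$ at every density. Wherever the pressure is differentiable, the rod follows a monomer of the active Rouse chain with spring constant $-p'(\ell)$, and its displacement becomes Gaussian. The leading late-time motion depends only on the free diffusion constant and on the slope of the pressure.

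This extends the late-time picture of [5] from harmonic springs to excluded volume, and here the Gaussian law is proved. It also limits the interpretation proposed there. Our rods form clusters that change in time, yet their kurtosis tends to 3. A changing environment is therefore not sufficient for lasting non-Gaussianity. We make no claim about the two-dimensional lattice model of [5].

Three questions remain. We have not excluded kinks of $p$, and at a kink we have only Theorem 1. We have no closed form for $p$ when the rods are active. Finally, we start from equal gaps, and we take the long waiting time after the scaling limit. We have not shown that the two limits commute, which would be needed to treat the steady state itself.

## Appendix A. The limit of stiff rods

Let $\Lambda^M$ solve (9) and let $\Lambda$ solve (2). The right side of (9) is non-decreasing in $M$ and in $\Lambda_{n\pm1}$. By the comparison principle for such systems, $\Lambda^M$ increases with $M$.

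Put $w=\Lambda^M-\Lambda$. Since $r^M=r-\Delta w\ge-\Delta w$, we have $dw_n\le M(\Delta w_n)_+\,ds$. Hence

$$d(w_n)_+\le M\big[(w_{n+1})_++(w_{n-1})_+\big]ds,$$

and Gronwall's lemma gives $w\le0$.

So $\Lambda^M$ increases to a non-decreasing, left-continuous limit $\Lambda^\infty\le\Lambda$. The integrals $\int f(r_n^M)\,ds$ stay bounded. The limiting gaps are therefore non-negative almost everywhere, and by left-continuity they are non-negative everywhere.

Summation by parts and the sign conditions in (2) and (9) give

$$\tfrac12\,d\sum_n(y_n^M-y_n)^2=\sum_n(r_n^M-r_n)\,d(\Lambda_n^M-\Lambda_n)\le\sum_n(r_n^M)_-\,d\Lambda_n .$$

By dominated convergence, $y^M\to y$. Hence $\kappa=\Lambda_n^\infty-\Lambda_n\le0$ does not depend on $n$. Using $\sum_nr_n=N\ell$ and $r_n\,d\Lambda_n=0$, we find

$$N\ell\,\kappa(t)=\sum_n\int_{[0,t)}r_n\,d\Lambda_n^\infty\ge0 .$$

Thus $\kappa=0$. By Dini's theorem the convergence is uniform on bounded intervals.

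## Appendix B. The moment inequality

Let $\mathcal F_s$ be the history of the noise up to time $s$, and set $G=0$ outside $[0,t]$. The Clark–Ocone formula [18] represents $F-\langle F\rangle$ as a sum of stochastic integrals.

- The integrand for $B_m$ is $\sqrt{2T}\,\langle G(m,s)|\mathcal F_s\rangle$.
- The integrand for the compensated tumble process of rod $m$ is $k_m(s,e)=\langle\mathcal D_{m,s,e}F|\mathcal F_s\rangle$. Here $\mathcal D_{m,s,e}F$ is the change in $F$ caused by adding a tumble to direction $e$ at time $s$.

Negative $s$ are included, which accounts for the initial directions.

Let $S_m(s)$ be the first tumble of rod $m$ after $s$. Slide the added tumble from $s$ to $S_m(s)$, where it has no effect. This gives

$$\mathcal D_{m,s,e}F=v\,(e-e_m(s))\int_s^{S_m(s)}G\big(m,s';\text{ tumble to $e$ added at }s'\big)\,ds'.$$

The event $S_m(s)>s'$ has probability $e^{-\lambda(s'-s)}$. Conditioning on it and adding a tumble at $s'$ produces the law of the noise conditioned on $S_m(s)=s'$ with new direction $e$. Therefore

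$$k_m(s,e)=\frac v\lambda\,(e-e_m(s))\,\big\langle G(m,S_m(s))\,\big|\,\mathcal F_s,\ \text{new direction }e\big\rangle .$$

By Jensen's inequality, for every $q\ge2$,

$$\int|k_m(s,e)|^q\,\mu(de)\le C\big\langle|G(m,S_m(s))|^q\,\big|\,\mathcal F_s\big\rangle. \tag{B.1}$$

Let $V$ be the total predictable quadratic variation. Kunita's inequality [19] states that

$$\|F-\langle F\rangle\|_q^q\le C\langle V^{q/2}\rangle+C\Big\langle\sum_m\iint|k_m|^q\,\mu(de)\,ds\Big\rangle .$$

For $X_s\ge0$ and $\alpha\ge1$, the projection inequality [20] states that $\|\int\langle X_s|\mathcal F_s\rangle ds\|_\alpha\le\alpha\|\int X_s\,ds\|_\alpha$.

The set of $s$ with $S_m(s)\in\mathcal I$ has length at most $|\mathcal I|+\theta_{m,\mathcal I}$. So (B.1) with exponent 2 and the projection inequality give $\|V\|_{q/2}\le C\|\Gamma\|_{q/2}$. By (B.1), the jump term is at most

$$C\Big\langle\sum_{\mathcal I,m}(|\mathcal I|+\theta_{m,\mathcal I})\sup_{\mathcal I}|G|^q\Big\rangle\le C\langle\Gamma^{q/2}\rangle,$$

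because $|\mathcal I|\ge1$. This proves (16).

## Appendix C. Bounds on the impulse

*Mean.* For soft rods, Itô's formula and translation invariance give

$$\tfrac12\frac d{dt}\langle y_0^2\rangle=T+v\langle y_0e_0\rangle+\langle(r_0-\ell)f(r_0)\rangle .$$

Fix everything except the current direction of rod 0. The response of $y_0$ lies in $[0,1]$, so $y_0$ is a Lipschitz function of that direction. The Lipschitz constant is at most $|v|$ times the age of the run, and the mean age is $1/\lambda$. Hence $v\langle y_0e_0\rangle\le v^2\mu_2/\lambda$. Since $rf(r)\le0$, integration gives $\ell\langle\Lambda_0(t)\rangle\le Dt$.

*Fluctuations.* Put $J=J_0(0,t)$ and $W=\max_{\tau\le t}|Y_\tau|$. By (12), $\sup_s|\gamma_0(m,s)|$ is at most the expected number of points $m+jN$ in $(-W,W]$. By (10), this is at most $1+6\sqrt J/N$, and its sum over $m$ is at most $6\sqrt J$. Lemma 1 with a single window gives

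$$\|\Lambda_0(t)-\langle\Lambda_0(t)\rangle\|_q\le C\sqrt t\,\min\Big\{\|J\|_q^{1/2},\ \|J\|_q^{1/4}+(\|J\|_q/N)^{1/2}\Big\}, \tag{C.1}$$

with $C$ independent of $\ell$.

Let $X=\sup_{0<\ell'\le\ell}\ell'\|\Lambda_0^{\ell'}(t)\|_q$. This is finite at fixed $M$ and $N$, since $f$ is Lipschitz. The bound after (14) gives $\|J^{\ell'}\|_q\le4X/\ell'^2$. The bound on the mean and the first alternative in (C.1) then give

$$X\le Dt+C\sqrt{tX}.$$

Hence $X\le Ct$ and $\|J\|_q\le Ct$. For $N\ge t$, the second alternative in (C.1) gives the last bound in (17).

*Dependence on $N$.* Let $\Lambda$ and $\Lambda'$ belong to two rings of size at least $N$, and put $R=\lfloor N/3\rfloor$. For $|n|<R$ they solve the same equation. By convexity, $h=\Lambda'-\Lambda$ satisfies $\dot h\ge a\Delta h$ there. Apply (11) with the walk stopped at $\pm R$. The walk reaches these sites with probability at most $8J/R^2$, so

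$$\Lambda_0(t)-\Lambda'_0(t)\le\big[\Lambda_R(t)+\Lambda_{-R}(t)\big]\,8J/R^2 .$$

By (17), the right side has norm at most $Ct^2/N^2$. Exchanging the rings gives the opposite inequality. The same argument applies to $\Lambda_{-1}$, and hence to $y_0$. This completes the proof of Lemma 2.

## Appendix D. The backward walk

For the walk started from $(n,u)$, the Markov property gives

$$\mathsf EA_\tau^2=2\,\mathsf E\int_0^\tau J_{Y_{\tau'}}(u-\tau,u-\tau')\,dA_{\tau'}. \tag{D.1}$$

*Proof of (20).* Cut the lags into blocks of length $4\tau_0/K_+$. Given the past of the walk, the clock increment in a block has mean at least $\tau_0$, by (19). By (D.1), its second moment is at most $C\tau_0^2$.

For a small constant $\kappa$, the conditional mean of $\exp(-\kappa\,\mathrm{increment}/\tau_0)$ is therefore at most $1-\kappa+C\kappa^2\le e^{-\kappa/2}$. Multiplying over the blocks and using Markov's inequality gives, for some $c>0$,

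$$\mathsf P(A_\tau<c\tau)\le e^{-c\tau/\tau_0}\le t^{-1/2}\qquad(\tau\ge\tau_1).$$

Let $Q$ be the sum of the clocks of $Y$ and $Y'$, stopped when they meet. The process $Z$ jumps by $+1$ and by $-1$, each with intensity $dQ$. So $\exp[-\alpha Z-2(\cosh\alpha-1)Q]$ is a martingale bounded by one.

Take $\alpha=\tau^{-1/2}$. On $\{Z_\tau>0\}$ we have $Q_\tau\ge A_\tau$. Since $2(\cosh\alpha-1)\ge\alpha^2$,

$$\alpha L\ge1-e^{-\alpha L}=\mathsf E\big[1-e^{-\alpha Z_\tau-2(\cosh\alpha-1)Q_\tau}\big]\ge(1-e^{-c})\,\mathsf P(Z_\tau>0,\ A_\tau\ge c\tau).$$

The two estimates together give (20).

*Proof of (21).* If $Z_\tau=0$, the indicator of $Y<m\le Y'$ vanishes from then on. Otherwise it changes during $[\tau,\tau+h]$ only at sites swept by one of the walks. By (10) and (19), the conditional mean number of such sites is at most $C\sqrt{h+\tau_0}$.

*Proof of (22).* Now (19) reads $J_n(s,u)=K(u-s)+o(t)$, uniformly in $n$, $s$ and $u$. Hence $\mathsf EA_\tau=K\tau+o(t)$, and (D.1) gives

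$$\mathsf EA_\tau^2=2K\int_0^\tau\mathsf EA_{\tau'}\,d\tau'+o(t^2)=K^2\tau^2+o(t^2).$$

So $(A_\tau-K\tau)/t\to0$ in probability.

The martingale central limit theorem [21] applies to martingales whose jumps vanish uniformly and whose predictable quadratic variation has a deterministic continuous limit. It shows that $(Y_\tau-Y_0)/\sqrt t$ converges to a centred Gaussian variable $\zeta$ of variance $2K\tau/t$. The convergence is uniform in the starting site and the rates, since the argument applies along any sequence of these. The second moments are bounded, so it also holds uniformly over test functions with Lipschitz constant one.

Let $U(n)=\mathsf E(Y_\tau-j)_+$ for the walk started from $(n,t)$, and let $\Psi(x)$ be the mean of $(x+\zeta)_+$. We have shown that

$$U(n)=\sqrt t\,\Psi\big((n-j)/\sqrt t\big)+o(\sqrt t),$$

uniformly in $n$ and $j$.

The function $U$ is convex. Indeed, it is obtained by evolving $(n-j)_+$ under $\dot U=a\Delta U$. Its second difference $w=\Delta U$ then solves $\dot w=\Delta(aw)$, which preserves positivity.

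Since $L=o(\sqrt t)$, convexity places the difference quotient of $U$ over $[0,L]$ between those over the adjacent intervals of length $\varepsilon\sqrt t$. Letting $t\to\infty$ and then $\varepsilon\to0$ gives

$$\sum_{m>j}g(m,\tau)=\frac{U(L)-U(0)}L=\Psi'(-j/\sqrt t)+o(1),$$

uniformly in $j$. This is weak convergence to the Gaussian in (22).

Finally, (13) and (20) give

$$\sum_m|g(m+1,\tau)-g(m,\tau)|\le2\,\mathsf P(Z_\tau>0)/L\le C/\sqrt t .$$

Replacing $g$ by its averages over consecutive blocks of $\lfloor\varepsilon\sqrt t\rfloor$ sites therefore changes it by at most $C\varepsilon$ in $\ell^1$. The same holds for the Gaussian. The block masses converge and the total mass is one. Letting $\varepsilon\to0$ gives (22).

## Appendix E. The Rouse chain

The solution of (5) is

$$z_0(t)=\sum_mX_m,\qquad X_m=\int_0^t\phi_{t-s}(m)\,d\xi_m(s),$$

where $\phi$ is the periodised kernel of the walk with constant rate $K$. For $t\le N$, this walk travels a distance $N/3$ with probability at most $Ce^{-cN}$. Enlarging the ring therefore changes $z_0(t)$ by $o(1)$ in every norm $\|\cdot\|_q$.

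On a window $[\tau,2\tau]$ with $1\le\tau\le t$, the standard bounds for this kernel are

$$\sup\phi\le C\tau^{-1/2},\qquad \sum_m\sup\phi^2\le C\tau^{-1/2},\qquad \sum_m\sup(\nabla\phi)^2\le C\tau^{-3/2}.$$

Lemma 1 with dyadic windows gives

$$\|z_0(t)\|_q\le Ct^{1/4},\qquad \|z_1(t)-z_0(t)\|_q\le C,\qquad \max_m\|X_m\|_4^2\le C\log t,\qquad \sum_m\|X_m\|_4^2\le C\sqrt t .$$

The second bound implies $\|\bar F_\pm-z_0\|_q\le CL$, as used in section 3.4.

The velocity correlation $2T\delta(s)+v^2\mu_2e^{-\lambda|s|}$ has integral $2D$. For $N=\infty$ we have $\sum_m\phi_\tau(m)\phi_{\tau'}(m)=\phi_{\tau+\tau'}(0)\sim[4\pi K(\tau+\tau')]^{-1/2}$. Hence

$$t^{-1/2}\langle z_0(ut)z_0(u't)\rangle\to2D\int_0^{\min(u,u')}\frac{ds}{\sqrt{4\pi K(u+u'-2s)}},$$

which equals (7).

The $X_m$ are independent, and $\sum_m\langle X_m^4\rangle\le C\sqrt t\log t=o(t)$. Lyapunov's central limit theorem gives the Gaussian limit, jointly for finitely many times. The bound on $\|z_0\|_q$ gives convergence of all moments. Together with (6), this proves the Corollary.
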